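\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite, hyperref}

\newcommand{\algA}{\mathbf{A}}
\DeclareMathOperator{\pEq}{\mathsf{pEq}}
\DeclareMathOperator{\Pol}{Pol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Equation solvability from the term condition]{Equation solvability over
supernilpotent algebras, directly from the term condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kompatscher, and independently Idziak and Krzaczkowski, proved that solvability of
a polynomial equation over a finite supernilpotent algebra with Mal'cev term can be
decided in polynomial time. We give a short proof that uses only the pigeonhole
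principle and the definition of supernilpotency. The Mal'cev term plays no role in
it, so the theorem holds for all finite supernilpotent algebras.
\end{abstract}

\maketitle

\section{Introduction}

A naive way to search for a solution of an equation over a finite algebra is to fix
an element $0$ and to try only those assignments in which a bounded number of
variables differ from $0$. This takes polynomial time, but it may miss all
solutions. The method was shown to be correct for nilpotent groups by Goldmann and
Russell~\cite{GR}, and for nilpotent groups and rings by Horv\'ath~\cite{Horvath}.
Kompatscher~\cite[Theorem~2.5]{Kompatscher} and, independently, Idziak and
Krzaczkowski~\cite{IK} extended this to finite supernilpotent algebras with Mal'cev
term.

The proofs of their theorem that are known to us are of two kinds. Those
in~\cite{Kompatscher, IK} expand a polynomial into absorbing polynomials of bounded
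arity. This relies on the structure theory of nilpotent Mal'cev algebras~\cite{FM}
and on a characterization of supernilpotency by Aichinger and Mudrinski~\cite{AM}.
The factors of the expansion are then counted modulo an exponent, with the help of
Ramsey's theorem for hypergraphs. The later proofs by Aichinger~\cite{Aichinger} and
by Kawa{\l}ek and Krzaczkowski~\cite{KK} start from Kearnes' decomposition into
algebras of prime power order~\cite{Kearnes}. They introduce coordinates over a
finite field on each factor, bound the degrees of the resulting polynomials, and
obtain much better running times.

In Section~\ref{section:proof} we prove the theorem without any of these tools. As
in~\cite{Horvath, Kompatscher, IK}, we show that in a solution with many non-zero
entries some of them can be replaced by $0$. The difference is that we never expand
the polynomials. We color each set of variables by the values that the polynomials
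take when these variables are replaced by $0$. Two short inductions, both standard in
Ramsey theory and both given in full, then produce exactly the premise of the
implication that defines supernilpotency. Its conclusion is a solution with fewer
non-zero entries. The argument works in every finite supernilpotent algebra, whereas
the results cited above are confined to congruence modular varieties.

We first state the computational problem and the definition that we need.

\subsection{The equation solvability problem} \label{sect:problem}
Let $\algA$ be an algebra with domain $A$. Its \emph{polynomials} are the terms in
which elements of $A$ may occur as constants, and $\Pol_m(\algA)$ is the set of
polynomials in the variables $x_1,\ldots,x_m$. An instance of the \emph{equation
solvability problem} $\pEq(\algA)$ is a pair $f,g \in \Pol_m(\algA)$, and the task is
to decide whether $f(\bar b) = g(\bar b)$ for some $\bar b \in A^m$. The algebra is
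fixed and is not part of the input.

We discard variables that occur in neither polynomial, so $m$ is at most the size of
the input. As in~\cite{Kompatscher}, all that the algorithm requires of the encoding
is that $f$ and $g$ can be evaluated at a given tuple in polynomial time. For finite
algebras of finite type this is true of both strings and circuits.

\subsection{Supernilpotent algebras}
We write $[n] = \{1,\ldots,n\}$. An algebra is supernilpotent of degree $n$ if
Bulatov's $(n+1)$-ary commutator $[\mathbf 1_\algA,\ldots,\mathbf 1_\algA]$ is the
equality relation~\cite{Bulatov, AM}. This is the definition used
in~\cite{Kompatscher}. Written out, it is the following \emph{term condition}.

\begin{definition} \label{def:tc}
An algebra $\algA$ is \emph{supernilpotent of degree $n$} if the following holds for
every polynomial $p(\bar y_0,\ldots,\bar y_n)$ whose variables are divided into $n+1$
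blocks, and for all tuples $\bar u_i, \bar v_i$ over $A$ of the same length as
$\bar y_i$. For $I \subseteq [n]$ let $\bar w^I = (\bar w_1,\ldots,\bar w_n)$, where
$\bar w_i = \bar u_i$ if $i \in I$ and $\bar w_i = \bar v_i$ otherwise. If the
equality
\[
p(\bar u_0, \bar w^I) = p(\bar v_0, \bar w^I)
\]
holds for all non-empty $I \subseteq [n]$, then it also holds for $I = \emptyset$.
We call $\algA$ \emph{supernilpotent} if it is supernilpotent of some degree.
\end{definition}

It is harmless to allow empty blocks. If $\bar y_0$ is empty the conclusion is
trivial, and if $\bar y_i$ is empty for some $i \in [n]$ the conclusion coincides
with the premise for $I = \{i\}$.

\section{Equation solvability in finite supernilpotent algebras}
\label{section:proof}

Our goal is Lemma~\ref{lemma:interpolation}, by which polynomials attain each of
their values at a tuple with boundedly many non-zero entries. We prepare it with two
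lemmas on colorings. A \emph{$q$-coloring} is a map that takes at most $q$ values.
For sets $L_1,\ldots,L_k$ and $J \subseteq [k]$ we write
$L_J = \bigcup_{j \in J} L_j$, and likewise for other indexed families of sets. To
have explicit constants we define, for $q \geq 1$,
\begin{align*}
h(0,q) &= 0, & h(k,q) &= q + h(k-1,q^3),\\
d(0,q) &= 1, & d(n,q) &= h(d(n-1,q),\,q).
\end{align*}

The first lemma is the version for sets of Hilbert's cube lemma~\cite{Hilbert}, with
its usual proof.

\begin{lemma} \label{lemma:cube}
Let $\gamma$ be a $q$-coloring of the subsets of a finite set $X$ with
$|X| \geq h(k,q)$. Then there are pairwise disjoint sets
$B, L_1,\ldots,L_k \subseteq X$, with $L_1,\ldots,L_k$ non-empty, such that all sets
$B \cup L_J$ with $J \subseteq [k]$ have the same color.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $q$ at once. For $k = 0$ take $B = \emptyset$. For
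$k \geq 1$ fix a chain $C_0 \subset C_1 \subset \cdots \subset C_q \subseteq X$ with
$|C_i| = i$. For each $S \subseteq X \setminus C_q$ the pigeonhole principle lets us
choose $i < j$ and a color $c$ such that
\[
\gamma(S \cup C_i) = \gamma(S \cup C_j) = c.
\]
The map $S \mapsto (i,j,c)$ is a $q^3$-coloring, and
$|X \setminus C_q| \geq h(k-1,q^3)$. The induction hypothesis gives sets
$B', L_1,\ldots,L_{k-1} \subseteq X \setminus C_q$ such that all $B' \cup L_J$ with
$J \subseteq [k-1]$ receive the same triple $(i,j,c)$. Put $B = B' \cup C_i$ and
$L_k = C_j \setminus C_i$. Then $\gamma(B \cup L_J) = c$ for all $J \subseteq [k]$.
\end{proof}

The second lemma will supply the premise of the term condition. Its induction is
borrowed from the proof of the finite unions theorem of Folkman, Rado and Sanders;
see \cite[Section~3.4]{GRS} and~\cite{Taylor}.

\begin{lemma} \label{lemma:edges}
Let $\gamma$ be a $q$-coloring of the subsets of a finite set $X$ with
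$|X| \geq d(n,q)$. Then there are pairwise disjoint sets
$H, K_1,\ldots,K_n \subseteq X$, with $H$ non-empty, such that
\begin{equation} \label{eq:edges}
\gamma(H \cup K_I) = \gamma(K_I)
\end{equation}
for all non-empty $I \subseteq [n]$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n = 0$ take $H = X$. For $n \geq 1$ let
$k = d(n-1,q)$, and take $B, L_1,\ldots,L_k$ from Lemma~\ref{lemma:cube}. The
induction hypothesis, applied to the coloring $J \mapsto \gamma(L_J)$ of the subsets
of $[k]$, gives sets $H', K'_1,\ldots,K'_{n-1} \subseteq [k]$. Put
\[
H = L_{H'}, \qquad K_i = L_{K'_i} \ \text{ for } i \in [n-1], \qquad K_n = B.
\]
These sets are pairwise disjoint and $H$ is non-empty. Let
$\emptyset \neq I \subseteq [n]$. If $n \notin I$, then \eqref{eq:edges} holds by the
choice of $H'$ and the $K'_i$. If $n \in I$, then $H \cup K_I$ and $K_I$ are both of
the form $B \cup L_J$, so they have the same color.
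\end{proof}

We now turn to algebras. Fix any element $0 \in A$. For $\bar b \in A^m$ and
$T \subseteq [m]$, let $\bar b_T \in A^m$ be the tuple that agrees with $\bar b$ on
$T$ and is $0$ elsewhere. The next lemma takes the place of
\cite[Lemma~2.3]{Kompatscher}. We state it for several polynomials at once, so that
there is no need to move both sides of an equation to one side.

\begin{lemma} \label{lemma:interpolation}
Let $\algA$ be finite and supernilpotent of degree $n$, and let
$F = (f_1,\ldots,f_s)$ with $f_1,\ldots,f_s \in \Pol_m(\algA)$. For every
$\bar b \in A^m$ there is a set $T \subseteq [m]$ with $|T| < d(n,|A|^s)$ and
$F(\bar b_T) = F(\bar b)$.
\end{lemma}

\begin{proof}
Choose an inclusion-minimal $T \subseteq [m]$ with $F(\bar b_T) = F(\bar b)$, and
suppose that $|T| \geq d(n,|A|^s)$. Color the subsets $S$ of $T$ by
\[
\gamma(S) = F(\bar b_{T \setminus S}) \in A^s,
\]
and take $H, K_1,\ldots,K_n \subseteq T$ from Lemma~\ref{lemma:edges}.

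Let $f$ be one of $f_1,\ldots,f_s$. Collect the variables with indices in
$H, K_1,\ldots,K_n$ into blocks $\bar y_0, \bar y_1,\ldots,\bar y_n$, respectively,
and replace every other variable of $f$ by the corresponding entry of $\bar b_T$.
This gives a polynomial $p(\bar y_0,\ldots,\bar y_n)$. Let
$\bar u_i = (0,\ldots,0)$, and let $\bar v_i$ be the part of $\bar b$ that belongs to
the block $\bar y_i$. In the notation of Definition~\ref{def:tc} we have, for every
$I \subseteq [n]$,
\[
p(\bar u_0, \bar w^I) = f(\bar b_{T \setminus (H \cup K_I)})
\qquad \text{and} \qquad
p(\bar v_0, \bar w^I) = f(\bar b_{T \setminus K_I}).
\]
By \eqref{eq:edges} these two values agree for every non-empty $I$. By the term
condition they also agree for $I = \emptyset$, that is,
$f(\bar b_{T \setminus H}) = f(\bar b_T)$.

This holds for each of $f_1,\ldots,f_s$, so
$F(\bar b_{T \setminus H}) = F(\bar b_T) = F(\bar b)$. Since $H$ is non-empty, this
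contradicts the minimality of $T$.
\end{proof}

The theorem follows at once.

\begin{theorem} \label{theorem:main}
For every finite supernilpotent algebra $\algA$, with or without a Mal'cev term,
$\pEq(\algA)$ is in $\mathrm{P}$.
\end{theorem}

\begin{proof}
Let $\algA$ be supernilpotent of degree $n$, and put $d = d(n,|A|^2)$, which does not
depend on the input $f,g \in \Pol_m(\algA)$. By Lemma~\ref{lemma:interpolation} for
$F = (f,g)$, if the equation $f(\bar x) = g(\bar x)$ has a solution, then it has one
with fewer than $d$ entries different from $0$. The number of such tuples is
\[
\sum_{i < d} \binom{m}{i} (|A|-1)^i = \mathcal O(m^{d-1}).
\]
Evaluating $f$ and $g$ at each of them decides the instance in polynomial time.
\end{proof}

By Lemma~\ref{lemma:interpolation}, the same search computes the whole range of
$(f_1,\ldots,f_s)$ in polynomial time for every fixed $s$. Hence, over any finite
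supernilpotent algebra, it also checks identities and solves systems with a fixed
number of equations. In the presence of a Mal'cev term these two results are due to
Aichinger and Mudrinski~\cite{AM} and to Aichinger~\cite{Aichinger}, respectively.

We remark that for maps from finite sets into an abelian group, the term condition
corresponds to the vanishing of $(n+1)$-fold differences along disjoint sets. Maps of
this kind are the VIP systems of Bergelson, Furstenberg and McCutcheon~\cite{BFM},
and combining such a condition with a finite unions theorem is a familiar device in
their theory. The proof of Lemma~\ref{lemma:interpolation} can be read as a form of
this device that needs no subtraction.

Our argument simplifies the proof of correctness, but it does not speed up the
algorithm. The constant $d(n,q)$ is bounded by a tower of exponentials whose height
is linear in $n$. It is thus of Ramsey type, like the constants
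in~\cite{Kompatscher, IK}, and far larger than those obtained in~\cite{Aichinger, KK}
for Mal'cev algebras of finite type. This suggests the following question.

\begin{question}
For fixed $|A|$ and $s$, does Lemma~\ref{lemma:interpolation} hold with a bound on
$|T|$ that is polynomial in $n$, even if $\algA$ has no Mal'cev term?
\end{question}

\end{document}
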